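\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thma}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\Bo{B^{\circ}}
\def\Sym{\mathrm{Sym}}
\def\Ric{\mathrm{Ric}}
\def\const{\mathrm{const}}
\def\mumin{\mu_{\min}}
\def\mumax{\mu_{\max}}

\begin{document}

\title{Discriminant and central charges of conical integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem, going back to Shapere and Tachikawa, of deriving the conformal collider bound $a/c\le 5/4$ rigorously from Seiberg--Witten geometry. We first prove a sharp lower bound for the weight of the discriminant of a special K\"ahler cone, which gives $a/c<3/2$ in every rank. We also construct a cone with real monodromy and $a/c>5/4$, so the collider bound does not follow from special K\"ahler geometry alone. We then consider conical integrable systems with a theta bundle and isolated fixed points. For these we prove that $5c-4a$ is twice the difference between the extreme critical values of the moment map, as predicted by the correspondence with vertex algebras. We obtain the collider bound for such systems, together with the stronger inequality $a-c\le r/24$, where $r$ is the rank.
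\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Coulomb branch of a four-dimensional $\mathcal N=2$ field theory is the base of an algebraic integrable system, see~\cite{SW},~\cite{DW},~\cite{Freed}. For a superconformal theory of rank $r$ the base is a cone, which we take to be $B=\C^r$ with the action
\[
  t\cdot(u_1,\dots,u_r)=(t^{\Delta_1}u_1,\dots,t^{\Delta_r}u_r),\qquad \Delta_i\in\mathbb Q_{>0}.
\]
Here and below $t$ runs over a finite cover of $\C^*$ on which all fractional powers make sense. The singular fibers lie over the \emph{discriminant} $D=\bigcup D_j$, where $D_j$ is given by an irreducible polynomial $f_j$ of weight $d_j$. Each component comes with a multiplicity $b_j$, which in the simplest case is the Euler number of the corresponding Kodaira fiber. Put
\[
  \Bo=B\setminus D,\qquad \lambda=\sum_i(\Delta_i-1),\qquad \delta=\sum_j b_jd_j.
\]
Thus $\lambda$ is the degree of the Hodge bundle and $\delta$ is the degree of the discriminant. A.~Shapere and Y.~Tachikawa~\cite{ST} expressed the central charges of the theory through these two numbers. In the form given by M.~Martone~\cite{Martone} their formulas read
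\begin{equation}
  24a=5r+6\lambda+\delta,\qquad 12c=2r+\delta.
  \label{eq:ac}
\end{equation}
We take~\eqref{eq:ac} as the definition of $a$ and $c$. If the theory has $h$ neutral hypermultiplets, then $h$ must be added to both right-hand sides, and this preserves all the upper bounds on $a$ proved below.

D.~Hofman and J.~Maldacena~\cite{HM} deduced from positivity of energy that $a/c\le 5/4$ in $\mathcal N=2$ theories and $a/c\le3/2$ in $\mathcal N=1$ theories; see~\cite{HLMPR} for a derivation within conformal field theory. In terms of~\eqref{eq:ac} the first bound is the inequality
\begin{equation}
  \delta\ge4\lambda.
  \label{eq:HM}
\end{equation}
It resembles the Arakelov inequality for families of abelian varieties, but its constant does not depend on the dimension of the fibers. Shapere and Tachikawa proposed to derive~\eqref{eq:HM} by comparing the discriminant with theta constants. Their argument relies on an assumed behavior of the theta function at the vertex, and they left a rigorous derivation as a problem~\cite[Section~5.2]{ST}. To our knowledge, no upper bound on $a/c$ independent of the rank has been proved geometrically.

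Our first goal is to find out what follows from the differential geometry of the base. Let $r\ge2$ and let $\cE=\sum\Delta_iu_i\partial/\partial u_i$ be the Euler field. By a \emph{special K\"ahler cone} we mean a real symplectic local system $(H,\nabla,\langle\,,\rangle)$ of rank $2r$ on $\Bo$ and a holomorphic section $Z$ of $H\otimes\cO$ with the following properties:

1) The map $v\mapsto\nabla_vZ$ identifies $T\Bo$ with a Lagrangian subbundle $E\subset H\otimes\cO$, and the form $g(v,v)=i\langle\nabla_vZ,\overline{\nabla_vZ}\rangle$ is positive definite.

2) The section $Z$ has weight one, that is, $\nabla_{\cE}Z=Z$.

3) The K\"ahler potential $K=i\langle Z,\overline Z\rangle$ extends to a continuous function on $B$ which is positive outside the origin. Near a general point of each $D_j$ the metric $g$ is bounded from below by a smooth metric.

A general point means a point outside a proper algebraic subset. The last property expresses the usual requirements that the singularities lie at finite distance and that the parameters transversal to $D$ have scaling dimension at least one. We assume nothing about the singularities of $D$, and we do not require $H$ to contain a lattice.

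Let $\nu_j\in[0,1]$ be the exponent with which $\det g$ grows along $D_j$, so that $\det g$ behaves like $|f_j|^{-2\nu_j}$; the precise definition is in Section~\ref{sec:cones}. For a Kodaira fiber with transversal scaling dimension $\Delta$ one has $\nu=1-1/\Delta$. Let $m\le r-1$ be the generic rank of the period map of $E$.

\begin{thma}
  Every special K\"ahler cone satisfies
  \[
    \sum_j(1+2\nu_j)\,d_j\ \ge\ 3\lambda+m+\frac{3m}{r-1}.
  \]
  In particular, if $b_j\ge1+2\nu_j$ for all $j$, then $a/c<3/2$.
  \label{thma:general}
\end{thma}

The condition on $b_j$ holds for the Euler numbers of all Kodaira fibers. It also holds if $\nu_j=0$ and $b_j\ge1$, and whenever $b_j\ge 3$. The proof uses the symmetry of the Donagi--Markman cubic~\cite{DM} in a Bochner inequality. Such computations were made by Z.~Lu for the scalar curvature of $g$ and for the Hodge metric~\cite{Lu1},~\cite{Lu2}. We apply one to a determinant of the cubic, which gives a constant independent of $r$.

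The next theorem shows that this bound is attained, and that special K\"ahler geometry by itself does not imply~\eqref{eq:HM}.

\begin{thma}
  There is a special K\"ahler cone with $(\Delta_1,\Delta_2)=(8,22)$, $D=\{u_1^{11}=u_2^4\}$, $\nu=0$ and $m=1$, whose monodromy around $D$ is a transvection. It gives equality in Theorem~\ref{thma:general}. With $b=1$ it has
  \[
    \lambda=28,\qquad\delta=88,\qquad \frac ac=\frac{133}{92}>\frac54.
  \]
  \label{thma:example}
\end{thma}

The monodromy of this cone preserves no lattice. Our second goal is therefore to prove~\eqref{eq:HM} using the total space of the integrable system. We now allow $B=\C^N$ with any $N$ and any positive weights, so that masses and couplings may be included among the coordinates. A \emph{theta model} is a flat projective equivariant morphism $\pi:X\to B$ from a normal variety, with an equivariant section $o$ and an equivariant $\pi$-ample line bundle $M$, such that:

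1) Over $\Bo$ the morphism $\pi$ is an abelian scheme of relative dimension $r$ with zero section $o$. On its fibers $M$ is symmetric and defines a principal polarization.

2) Near a general point of $D_j$ the pair $(X,M)$ is Mumford's rank one degeneration~\cite{Mumford}, of type $I_{b_j}$. We recall its description in Section~\ref{sec:theta}.

For a theta model we define $-\lambda$ as the weight of a generator $\Omega$ of the Hodge line bundle. Suppose that $\pi$ is an integrable system, or a family of such, with Hamiltonians $u_1,\dots,u_r$ and symplectic form $\omega$ of weight one. Then $\Omega=\omega^r/du_1\wedge\dots\wedge du_r$, so the two definitions of $\lambda$ agree.

For a fixed point $p\in X$ let $\mu(p)$ be the weight of a homogeneous generator of $M$ at $p$. This is the value of the moment map at $p$. Let $\mumin$ and $\mumax$ be the least and the greatest of these values. L.~Fredrickson and A.~Neitzke~\cite{FN} and L.~Fredrickson, D.~Pei, W.~Yan and K.~Ye~\cite{FPYY} computed the numbers $\mu(p)$ for several series of wild Hitchin systems. They found that, up to a shift, these are the conformal weights of modules over a vertex algebra; see~\cite{SXY} for further series. The central charge and the effective central charge of this algebra are expected to be $-12c$ and $48(c-a)$, see~\cite{BR}. Since their difference divided by $24$ is the gap between the vacuum weight and the lowest weight, the correspondence predicts the first formula in the next theorem.

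\begin{thma}
  Let $\pi:X\to B$ be a theta model on which the value $\mumin$ is taken at only finitely many fixed points. Let $\overline\mu\ge\mumin$ be the mean value of the moment map on the central fiber, defined by~\eqref{eq:mean}. Then
  \[
    5c-4a=2(\mumax-\mumin),\qquad 24(c-a)+r=12(\overline\mu-\mumin).
  \]
  In particular $a/c\le5/4$. Moreover $\delta\ge6\lambda$, that is, $a-c\le r/24$.
  \label{thma:theta}
\end{thma}

We do not prove~\eqref{eq:HM} for every special K\"ahler cone with integral monodromy. Outside the scope of Theorem~\ref{thma:theta} we obtain only the bound of Theorem~\ref{thma:general}.

Section~\ref{sec:psh} contains two technical lemmas about plurisubharmonic functions on a cone. In Section~\ref{sec:cones} we recall the curvature of a special K\"ahler metric and estimate it near the discriminant. Theorems~\ref{thma:general} and~\ref{thma:example} are proved in Section~\ref{sec:discriminant}. Theorem~\ref{thma:theta} is proved in Section~\ref{sec:theta}, which can be read independently.

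\section{Plurisubharmonic functions on a cone}
\label{sec:psh}

We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and abbreviate ``plurisubharmonic'' to psh. A function $\chi$ has \emph{degree} $\deg\chi$ if
\[
  \chi(t\cdot u)=\chi(u)+\deg\chi\cdot\log|t|^2.
\]
For example, $\log|f_j|^2$ has degree $d_j$. A pluriharmonic function on $B$ can only have degree zero, as one sees at $u=0$. We will use that a psh function extends across a hypersurface near which it is bounded from above, and across any analytic set of codimension two.

In this section $K$ is a continuous psh function on $B=\C^r$, positive outside the origin, with $K(t\cdot u)=|t|^2K(u)$. We assume that on $\Bo$ it is the potential of a K\"ahler metric for which $\|\partial K\|^2=K$. For a closed positive current $\Theta$ put $dd^cK\wedge\Theta=dd^c(K\Theta)$. This current is closed and positive, and it depends continuously on $\Theta$ because $K$ is continuous. By iteration we define $T\wedge\Theta$, where $T=(dd^cK)^{r-1}$.

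We need two standard facts, see~\cite{BT} and~\cite[Chapter~III]{Demailly}. A product of currents $dd^c\chi_i$ with locally bounded psh functions $\chi_i$ has no mass on a proper analytic subset. Every psh function is locally integrable with respect to such a product. The following lemma is also standard in pluripotential theory, and we include its proof.

\begin{lemma}
  If a closed positive current $\Theta$ has no mass on $D$, then neither has $dd^cK\wedge\Theta$.
  \label{lemma:no_mass}
\end{lemma}

\begin{proof}
  The statement is local, so we may assume that $f=\prod f_j$ satisfies $|f|<1$. Take a smooth convex nondecreasing function $\zeta$ which vanishes on $(-\infty,-1]$ and has $\zeta(0)=1$. The functions $\zeta_n=\zeta(n^{-1}\log|f|)$ are smooth and psh. They vanish near $D$ and increase to $1$ outside $D$. Hence $\zeta_n\Theta\to\Theta$ and $\zeta_n^2\Theta\to\Theta$. It follows that the positive currents $dd^c\zeta_n\wedge\Theta$ and
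  \[
    2\,d\zeta_n\wedge d^c\zeta_n\wedge\Theta\le dd^c(\zeta_n^2)\wedge\Theta
  \]
  tend to zero. Since $K$ is smooth on the support of $\zeta_n$, we have
  \[
    \zeta_n\,dd^cK\wedge\Theta=dd^c(\zeta_nK\Theta)-K\,dd^c\zeta_n\wedge\Theta-(d\zeta_n\wedge d^cK+dK\wedge d^c\zeta_n)\wedge\Theta.
  \]
  Outside $D$ the current $2\,dK\wedge d^cK\wedge\Theta$ is dominated by $dd^c(K^2\Theta)$, which has locally finite mass. So the last term tends to zero by the Cauchy--Schwarz inequality. In the limit, the restriction of $dd^cK\wedge\Theta$ to $\Bo$ equals the whole current $dd^c(K\Theta)$.
\end{proof}

Put $\eta(K)=\max(1-K,0)^3$. This function has compact support in $B$.

\begin{lemma}
  There is a constant $A>0$ such that
  \[
    \int_B\eta(K)\,T\wedge dd^c\chi=A\deg\chi
  \]
  for every psh function $\chi\not\equiv-\infty$ on $B$ that has a degree. If $dd^c\chi$ has no mass on $D$, then the integral may be taken over $\Bo$.
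  \label{lemma:degree}
\end{lemma}

\begin{proof}
  The second assertion follows from Lemma~\ref{lemma:no_mass}. The function $\eta(K)+3K$ is psh, so $dd^c\eta(K)\wedge T$ is a difference of two measures to which the facts recalled above apply. Approximate $\chi$ by a decreasing sequence of smooth psh functions and integrate by parts. This gives
  \[
    \int_B\eta(K)\,T\wedge dd^c\chi=\int_B\chi\,dd^c\eta(K)\wedge T=\int_{\Bo}\chi\cdot\Bigl(\eta'+\frac{K\eta''}{r}\Bigr)(dd^cK)^r.
  \]
  The action of positive real $t$ identifies $\Bo$ with $\mathbb R_{>0}\times\Sigma$, where $\Sigma=\Bo\cap\{K=1\}$. In these coordinates $(dd^cK)^r=K^{r-1}dK\,d\sigma$ for a finite positive measure $\sigma$ on $\Sigma$, and $\chi=\chi|_\Sigma+\deg\chi\cdot\log K$. The last integral becomes
  \[
    \frac1r\int_\Sigma\int_0^\infty\bigl(\chi|_\Sigma+\deg\chi\cdot\log K\bigr)(K^r\eta')'\,dK\,d\sigma
    =-\frac{\sigma(\Sigma)\deg\chi}{r}\int_0^\infty K^{r-1}\eta'\,dK,
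  \]
  and $\eta'<0$ on $(0,1)$.
\end{proof}

\section{Special K\"ahler cones}
\label{sec:cones}

Fix a special K\"ahler cone. The subbundle $E$ defines a polarized real variation of Hodge structure of weight one, and $g$ is its Hodge metric. We have $g_{i\bar k}=\partial_i\bar\partial_kK$ and $K=g(\cE,\cE)=\|\partial K\|^2$, so Section~\ref{sec:psh} applies to $K$. The function $\log K$ is psh of degree one. For the Laplacian $L=g^{i\bar k}\partial_i\bar\partial_k$ we get
\begin{equation}
  L\log K=\frac{r-1}{K}.
  \label{eq:LlogK}
\end{equation}

Since $E$ is Lagrangian, the expression
\[
  C(v_1,v_2,v_3)=\langle\nabla_{v_1}\nabla_{v_2}Z,\nabla_{v_3}Z\rangle
\]
is a symmetric holomorphic tensor. The map $v\mapsto C(v,\cdot,\cdot)$ is the differential of the period map, and it kills $\cE$ because $\nabla_{\cE}Z=Z$. The Chern connection $\nabla^g$ of $T\Bo\simeq E$ is the projection of $\nabla$ along $\overline E$. Hence $\nabla^g_v\cE=v$, and the curvature $\Theta^g$ is given by Griffiths' formula
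\begin{equation}
  g\bigl(\Theta^g(v,\bar v)v',v'\bigr)=\sum_k|C(v,v',e_k)|^2,
  \label{eq:curvature}
\end{equation}
where $e_1,\dots,e_r$ is a unitary frame (see~\cite{Freed}). In particular $\Ric(v,v)=\|C(v,\cdot,\cdot)\|^2$ is the pullback of an invariant metric on the Siegel space. We denote its eigenvalues with respect to $g$ by $\rho_1\ge\dots\ge\rho_r\ge0$. At a general point exactly $m$ of them are nonzero.

Put $\varphi=-\log\det(g_{i\bar k})$, computed in the coordinates $u_i$. This function is psh on $\Bo$, has degree $\lambda$, and satisfies $L\varphi=\sum\rho_i$. By property 3) it is bounded from above near general points of $D$, so it extends to a psh function on $B$. We define $\nu_j\ge0$ by Siu's decomposition~\cite[Chapter~III]{Demailly}:
\begin{equation}
  \varphi=\varphi_0+\sum_j\nu_j\log|f_j|^2,
  \label{eq:Siu}
\end{equation}
where $\varphi_0$ is psh on $B$ and $dd^c\varphi_0$ has no mass on $D$.

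Let $\Xi$ be the $m$-th exterior power of the map $C:T\Bo\to\Sym^2T^*\Bo$. It is a holomorphic tensor with $\|\Xi\|^2=\rho_1\cdots\rho_m$.

\begin{lemma}
  We have $\nu_j\le1$ for all $j$. If $m\ge1$, then
  \[
    \psi=\log\|\Xi\|^2+\sum_j(1-\nu_j)\log|f_j|^2
  \]
  extends to a psh function on $B$ of degree $\sum(1-\nu_j)d_j-m$.
  \label{lemma:boundary}
\end{lemma}

\begin{proof}
  Take a polydisc around a general point of $D_j$ with coordinates $x_1,\dots,x_r$ in which $D=\{x_1=0\}$. Consider the metric
  \[
    g_0=\frac{|dx_1|^2}{|x_1|^2}+|dx_2|^2+\dots+|dx_r|^2.
  \]
  The Schwarz lemma for the period map gives $\Ric\le\const\cdot g_0$ on a smaller polydisc. Consequently, on any $g_0$-ball of a fixed small radius the Hodge metric of $H$ is uniformly equivalent to a flat one. The Hodge norm of $Z$ equals $\sqrt K$ and is bounded. Cauchy's estimates in the coordinates $\log x_1,x_2,\dots,x_r$ now yield $g\le\const\cdot g_0$.

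  Taking determinants, we get $e^\varphi\ge\const\cdot|x_1|^2$ with a positive constant, and therefore $\nu_j\le1$. The minor of $g$ corresponding to $x_2,\dots,x_r$ is bounded, so $\|dx_1\|^2\le\const\cdot e^\varphi$ by Cramer's rule. The norms $\|dx_i\|$ are bounded by property 3). Thus the inequality $\Ric\le\const\cdot g_0$ implies
  \[
    \rho_1\le\const\cdot e^\varphi|x_1|^{-2},\qquad \rho_2\le\const,
  \]
  where for the second bound we restrict $\Ric$ to the hyperplane $dx_1=0$. Together with~\eqref{eq:Siu} this gives $\psi\le\varphi_0+\const$, so $\psi$ is bounded from above near our point.

  By~\eqref{eq:curvature} the bundle $T^*\Bo$ and its tensor powers are Griffiths seminegative. Hence $\log\|\Xi\|^2$ is psh on $\Bo$, and $\psi$ extends to $B$. Finally, the action preserves $\Ric$ and multiplies $g$ by $|t|^2$, so $\log\|\Xi\|^2$ has degree $-m$.
\end{proof}

\section{The weight of the discriminant}
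\label{sec:discriminant}

\subsection{The lower bound}

Let $B'\subset\Bo$ be the open set where $\Xi\ne0$. The following inequality is the source of the constant $3$ in Theorem~\ref{thma:general}.

\begin{lemma}
  If $m\ge1$, then on $B'$ we have
  \[
    L\log\|\Xi\|^2\ge3\sum_i\rho_i+\frac{3m}{K}.
  \]
  \label{lemma:Bochner}
\end{lemma}

\begin{proof}
  The kernel of $C$ is a holomorphic subbundle $S\subset TB'$ containing $\cE$. Give $Q=TB'/S$ the quotient metric. Since $C$ is symmetric, it descends to $Q$, and $\Xi$ is a section of $\det Q^*\otimes\Lambda^m\Sym^2Q^*$. At a given point choose a unitary frame $e_1,\dots,e_r$ of eigenvectors of $\Ric$. Then $e_1,\dots,e_m$ is a unitary frame of $Q$. The quadratic forms $C_i=C(e_i,\cdot,\cdot)$ are mutually orthogonal, $\|C_i\|^2=\rho_i$, and
  \[
    \Xi=(e_1^*\wedge\dots\wedge e_m^*)\otimes(C_1\wedge\dots\wedge C_m).
  \]

  Let $R=\sum_{i=1}^r\Theta^Q(e_i,\bar e_i)$ be the mean curvature of $Q$. By~\eqref{eq:curvature} and the formula for the curvature of a quotient bundle,
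  \[
    R=\mathrm{diag}(\rho_1,\dots,\rho_m)+\sum_{i=1}^rA_iA_i^*,
  \]
  where $A_i:S\to Q$ is induced by $\nabla^g_{e_i}$. Since $A_i\cE$ is the image of $e_i$ and $\|\cE\|^2=K$, every $v\in S^\perp$ satisfies $\sum_i\|A_i^*v\|^2\ge\sum_i|g(v,e_i)|^2/K=\|v\|^2/K$. Therefore
  \begin{equation}
    R\ge\mathrm{diag}(\rho_1+K^{-1},\dots,\rho_m+K^{-1}).
    \label{eq:R}
  \end{equation}

  A nonvanishing holomorphic section $s$ of a Hermitian bundle with mean curvature $R'$ satisfies $L\log\|s\|^2\ge-(R's,s)/\|s\|^2$. For the section $\Xi$ the right-hand side is
  \[
    \mathrm{tr}\,R+\sum_{i=1}^m\frac{\bigl((R^t\otimes1+1\otimes R^t)C_i,\,C_i\bigr)}{\rho_i}.
  \]
  Write $C_{ijk}=C(e_i,e_j,e_k)$. Using~\eqref{eq:R} we obtain
  \[
    L\log\|\Xi\|^2\ge\sum_i\rho_i+\frac{3m}{K}+\sum_{i,j,k\le m}\frac{\rho_j+\rho_k}{\rho_i}\,|C_{ijk}|^2.
  \]
  By the symmetry of $C$, the last sum equals
  \[
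    \sum_{i,j,k\le m}\Bigl(\frac{\rho_j}{\rho_i}+\frac{\rho_i}{\rho_j}\Bigr)|C_{ijk}|^2\ \ge\ 2\sum_{i,j,k\le m}|C_{ijk}|^2=2\sum_i\rho_i. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma:general}]
  By~\eqref{eq:Siu} we have $\deg\varphi_0=\lambda-\sum\nu_jd_j$. If $m=0$, then $dd^c\varphi_0$ vanishes on $\Bo$ and hence on $B$. So $\lambda=\sum\nu_jd_j$, and the inequality follows from $\nu_j\le1$.

  Let $m\ge1$. Lemma~\ref{lemma:Bochner} and~\eqref{eq:LlogK} show that on $B'$
  \[
    T\wedge dd^c\psi\ \ge\ 3\,T\wedge dd^c\varphi_0+\frac{3m}{r-1}\,T\wedge dd^c\log K.
  \]
  By Lemma~\ref{lemma:boundary} the left-hand side is the restriction of a positive measure on $B$. The right-hand side is smooth on $\Bo$, so it has no mass on $\Bo\setminus B'$. The current $dd^c\varphi_0$ has no mass on $D$. Neither has $dd^c\log K$, since $\log K$ is locally bounded outside the origin and $r\ge2$. We multiply by $\eta(K)$, integrate, and apply Lemma~\ref{lemma:degree}. The result is
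  \[
    \sum_j(1-\nu_j)d_j-m\ \ge\ 3\Bigl(\lambda-\sum_j\nu_jd_j\Bigr)+\frac{3m}{r-1},
  \]
  which is the required inequality. If $b_j\ge1+2\nu_j$, then $\delta\ge3\lambda$, and~\eqref{eq:ac} gives $12(3c-2a)=r+2(\delta-3\lambda)>0$.
\end{proof}

\subsection{An extremal cone}

We will use Simpson's theorem~\cite[Theorem~1 and Section~8]{Simpson1},~\cite{Simpson2} in the following form. Let a finite group $\Gamma$ act on a smooth projective curve $Y$ and preserve a reduced divisor $P$. Let $E^1,E^0$ be equivariant bundles of total degree zero, and let $\beta:E^1\to E^0\otimes\Omega^1_Y(P)$ be an equivariant map. Assume that every proper nonzero invariant pair of subbundles $S^i\subset E^i$ with $\beta(S^1)\subset S^0\otimes\Omega_Y^1(P)$ has negative total degree. Then these data come from an equivariant polarized complex variation of Hodge structure on $Y\setminus P$, and the invariant Hodge metric is unique up to a constant factor. The local monodromies are unipotent, of the same Jordan type as the residues of $\beta$. The bundles $E^i$ are the Hodge bundles of Deligne's extension.

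\begin{proof}[Proof of Theorem~\ref{thma:example}]
  Let $\cO(n)$ be the equivariant line bundle on $B\setminus0$ whose invariant sections are the polynomials of weight $n$. Put $E=\cO(7)\oplus\cO(21)$. This is the tangent bundle, linearized so that the Euler field is a section $Z$ of weight one. We have an exact sequence
  \[
    0\to\cO(-1)\xrightarrow{\ Z\ }E\to Q\to0,\qquad Q=\cO(29).
  \]
  The polynomial $f=u_1^{11}-u_2^4$ has weight $88$. The logarithmic form
  \[
    \gamma=(22u_2\,du_1-8u_1\,du_2)/f
  \]
  vanishes on $\cE$ and has weight $-58$. Multiplication by $\gamma$ therefore defines a symmetric equivariant map
  \[
    \beta:E\to Q\to Q^*\otimes\Omega^1(\log D)\subset E^*\otimes\Omega^1(\log D).
  \]

  \textbf{1) The variation of Hodge structure.} Consider the Fermat curve $Y=\{y_1^{88}-y_2^{88}=y_3^{88}\}$ and the group $\Gamma=\Z/8\times\Z/22\times\Z/88$ acting diagonally on $(y_1,y_2,y_3)$. The map $(u_1,u_2)=(y_1^8,y_2^{22})$ identifies $B$ with the quotient of the affine cone over $Y$ by $\Gamma$. So $E$, $E^*$ and $\beta$ pull back to equivariant data on $Y$ with $P=\{y_3=0\}$, and all invariant subbundles come from $B\setminus0$.

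  We check the stability condition, measuring degrees in units of $\deg\cO_Y(1)$. Nonzero subbundles of $\cO(-1)$ and of $E^*$ have negative degree, which settles the case $S^1\subset\cO(-1)$. Otherwise $S^0$ is $Q^*$ or $E^*$, of degree $-29$ or $-28$. If $S^1$ has rank one, then $\deg S^1\le21$. If $S^1=E$, then $S^0=Q^*$ because the pair is proper, and the total degree is $-1$.

  Simpson's theorem now gives a variation of Hodge structure. The standard symplectic form on $E\oplus E^*$ is compatible with $\beta$. By uniqueness we can scale the Hodge metric so that the metrics on $E$ and $E^*$ are dual. Then $E^*\simeq\overline E$, and the variation is real and symplectic. The inertia groups of the quotient map to $B\setminus0$ act trivially on the fibers of $E\oplus E^*$. Hence the local system and the period map descend to a variation $H$ on $\Bo$. Its monodromy around $D$ is $\exp\mathcal N$, where $\mathcal N$ is nilpotent of rank one, and $E$ is the Hodge subbundle of Deligne's extension on $B\setminus0$.

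  \textbf{2) The special K\"ahler structure.} By construction $\nabla_{\cE}Z=Z$. Since $\beta(Z)=0$, the form $\nabla Z$ takes values in $E$. Along $D$ we have $E\cap\mathrm{im}\,\mathcal N=0$, because $\mathrm{im}\,\mathcal N$ has type $(0,0)$ in the limit mixed Hodge structure~\cite{Schmid}. Therefore the residue $\mathcal NZ$ vanishes on $D$. Thus $v\mapsto\nabla_vZ$ is an equivariant endomorphism of $E$ over $B\setminus0$. It is the identity on $\cO(-1)$ and a constant on $Q$. If this constant were zero, then $\cO_Y(-1)$ would carry a connection without poles, which is impossible. So the endomorphism is invertible, and properties 1) and 2) hold.

  Since $E\cap\mathrm{im}\,\mathcal N=0$, Schmid's norm estimates~\cite{Schmid} show that the Hodge metric on $E$ is bounded from below near $D\setminus0$ and grows at most logarithmically. In particular $\nu=0$. In a flat frame $Z=\exp(\mathcal N\log f/2\pi i)\widetilde Z$, where $\widetilde Z$ is holomorphic and $\mathcal N\widetilde Z=O(f)$. Hence $K$ is continuous on $B\setminus0$, and it is positive there by the lower bound on the metric. Continuity at the origin follows from homogeneity. This proves property 3).

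  Finally, $m=1$ because $\beta\ne0$. We have $\lambda=28$ and $88=3\cdot28+1+3$. With $\delta=88$, formula~\eqref{eq:ac} gives $24a=266$ and $12c=92$.
\end{proof}

Note that the monodromy along a circle in the axis $u_1=0$ multiplies $Z$ by a primitive $22$nd root of unity. This number has degree $10$ over $\mathbb Q$, so $H$ contains no invariant lattice.

\section{The theta bundle and fixed points}
\label{sec:theta}

In this section $\pi:X\to B$ is a theta model. A section $\sigma$ has weight $w$ if $t^*\sigma=t^w\sigma$. Thus a homogeneous section of $M^k$ which does not vanish at a fixed point $p$ has weight $k\mu(p)$. Put $\mu_0=\mu(o(0))$.

The graded $\C[B]$-module $V_k=H^0(X,M^k)$ has rank $k^r$. It is free for large $k$ because $\pi$ is flat. It is also free for $k=1$: it has rank one, and it is reflexive because $X$ is normal and $\pi$ is equidimensional. For these $k$ let $w_k$ be the average weight of a homogeneous basis of $V_k$. We put
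\begin{equation}
  \overline\mu=\lim_{k\to\infty}\frac{w_k}{k}.
  \label{eq:mean}
\end{equation}
This is the barycenter of the Duistermaat--Heckman measure of the central fiber.

We recall the local description of $(X,M)$. Over a small ball in $\Bo$ the fibers are $\C^r/(\Z^r+\tau\Z^r)$, and the section $o$ is $z=0$. For some $\epsilon,\epsilon'\in\frac12\Z^r$ the functions
\[
  \vartheta_{k,\alpha}(z)=\sum_{n\in\Z^r+\epsilon+\alpha}\exp\bigl(\pi ik\,n^t\tau n+2\pi ik\,n^t(z+\epsilon')\bigr),\qquad\alpha\in\tfrac1k\Z^r/\Z^r,
\]
form a frame of $\pi_*M^k$.

Near a general point of $D_j$, the condition that the degeneration has type $I_{b_j}$ means the following. The function $q=e^{2\pi i\tau_{11}}$ is a unit times $f_j^{b_j}$, and the other entries of $\tau$ are holomorphic. The smooth locus $G$ of $\pi$ is dense in every fiber. It is the semiabelian family whose fibers over $D_j$ are obtained by omitting the first column of $\tau$ from the period lattice. Finally $\epsilon_1=\frac12$, and $M|_G$ is the bundle of the divisor $q^{-1/8}\vartheta_{1,0}=0$. In both local descriptions $\Omega$ is a unit times $dz_1\wedge\dots\wedge dz_r$.

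Fix a homogeneous generator $e$ of $o^*M$; it has weight $\mu_0$. Over $\Bo$ the bundle $M$ has a unique metric with $\|e\|=1$ whose curvature is translation invariant on each fiber. Normalize the local descriptions so that $e$ corresponds to $1$. If $\sigma\in V_k$ is represented by a function $F(z)$, then
\begin{equation}
  \|\sigma\|^2=|F|^2\exp(-2\pi k\,y^tY^{-1}y),\qquad y=\mathrm{Im}\,z,\quad Y=\mathrm{Im}\,\tau.
  \label{eq:metric}
\end{equation}
By uniqueness of the metric, a section $\sigma\in V_k$ of weight $w$ satisfies
\begin{equation}
  \|\sigma\|(t\cdot x)=|t|^{w-k\mu_0}\|\sigma\|(x).
  \label{eq:scaling}
\end{equation}

The first lemma is an equivariant form of Moret-Bailly's key formula~\cite{MB}, with a boundary term. For compact Lagrangian fibrations the degree of the discriminant was related to the polarization by J.~Sawon~\cite{Sawon}.

\begin{lemma}
  For $k=1$ and for all large $k$,
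  \[
    w_k=k\mu_0+\frac\lambda2-\Bigl(\frac k{24}+\frac1{12k}\Bigr)\delta.
  \]
  \label{lemma:weights}
\end{lemma}

\begin{proof}
  Let $J$ be the Gram determinant of a homogeneous basis of $V_k$, taken with respect to the metric~\eqref{eq:metric} and the Haar probability measure on the fibers. Consider the function
  \[
    \Phi=k^{-r}\log J+\frac12\log\Bigl|\int_{\pi^{-1}(u)}\Omega\wedge\overline\Omega\,\Bigr|
  \]
  on $\Bo$. By~\eqref{eq:scaling} it has degree $w_k-k\mu_0-\lambda/2$. The functions $\vartheta_{k,\alpha}$ are orthogonal, and a Gaussian integral shows that each has squared norm $\det(2kY)^{-1/2}$. The integral of $\Omega\wedge\overline\Omega$ has absolute value $\det Y$ times the squared modulus of a unit. So $\det Y$ cancels, and $\Phi$ is pluriharmonic.

  Now consider a general point of $D_j$. Let $\xi_\alpha$ be the distance from $\frac12+\alpha_1$ to $\Z$. The series $q^{-k\xi_\alpha^2/2}\vartheta_{k,\alpha}$ contain only nonnegative integer powers of $q$, so they are sections of $M^k$ on $G$. They extend across the complement of $G$, which has codimension at least two. At $q=0$ they are nonzero Fourier series with disjoint sets of frequencies. Hence they are linearly independent on every fiber and form a frame of $\pi_*M^k$. It follows that $\Phi+\kappa\log|q|^2$ is pluriharmonic across $D_j$, where
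  \[
    \kappa=k^{-r}\sum_\alpha\frac{k\xi_\alpha^2}{2}=\frac12\sum_{l=0}^{k-1}\Bigl(\frac lk-\frac12\Bigr)^2=\frac k{24}+\frac1{12k}.
  \]
  Thus $\Phi+\kappa\sum b_j\log|f_j|^2$ is pluriharmonic outside a set of codimension two, and hence on all of $B$. Its degree $w_k-k\mu_0-\lambda/2+\kappa\delta$ must vanish.
\end{proof}

It remains to identify $\mu_0$ and $w_1$.

\begin{lemma}
  We have $\mu_0=\mumax$.
  \label{lemma:max}
\end{lemma}

\begin{proof}
  For this proof rescale the weights to be integers. Take a fixed point with $\mu=\mumax$ and, for large $k$, a homogeneous section $\sigma\in V_k$ which does not vanish there. It has weight $k\mumax$. The set $U=\{\sigma\ne0\}$ is invariant and affine.

  We claim that some point $x\in U$ lying over $\Bo$ has a limit in $U$ as $t\to0$. Choose $u\in\Bo$ and pull $U$ back by the map $\C\to B$, $t\mapsto t\cdot u$. Let $R$ be the coordinate ring of the pullback. It is graded, $t\in R$ has weight one and is not a zero divisor by flatness, and $R/tR\ne0$.

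  Let $x'\in U$ lie in the central fiber, and put $p=\lim_{t\to\infty}t\cdot x'$. On the orbit of $x'$ the section $\sigma$ is a nonzero multiple of $t^{k(\mumax-\mu(p))}$ times a homogeneous generator at $t=\infty$. The exponent is nonnegative and $\sigma$ is regular, so the exponent is zero and $p\in U$. Hence functions of positive weight on $U$ vanish at $x'$. Therefore the elements of positive weight in $R/tR$ are nilpotent, and the weights of this finitely generated algebra are bounded from above by some $n_0\ge0$. It follows that an element of $R$ of weight $n>n_0$ is divisible by $t^{n-n_0}$.

  Let $I\subset R$ be the ideal generated by the elements of negative weight. Its zeros are the points that have a limit as $t\to0$. If the claim is false, then $t^j\in I$ for some $j$. For $l>n_0$ the element $t^{jl}\in I^l$ is a sum of products in which one factor has weight at most $-l$ and the other has weight at least $jl+l$. So $t^{jl}$ is divisible by $t^{jl+1}$, and $t$ is a unit. This contradiction proves the claim.

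  The expression $y^tY^{-1}y$ is convex in $(y,Y)$. By~\eqref{eq:metric}, the function $-\log\|\sigma\|^2$ is therefore psh on $U\cap\pi^{-1}(\Bo)$. It is bounded near the points of $U\cap G$ over general points of $D$, because $Y^{-1}$ is bounded there. The remaining points of $U$ lie in an analytic set of codimension two. Since $U$ is normal, the function extends to a psh function on $U$ by the Grauert--Remmert theorem~\cite{GR}. In particular it is bounded from above on $t\cdot x$ as $t\to0$. By~\eqref{eq:scaling} this means that $\mumax\le\mu_0$. The opposite inequality holds by definition.
\end{proof}

\begin{lemma}
  All weights of $V_k$ are at least $k\mumin$. If the value $\mumin$ is taken at only finitely many fixed points, then $w_1=\mumin$.
  \label{lemma:min}
\end{lemma}

\begin{proof}
  Let $\sigma\in V_k$ have weight $w$, and let $\sigma(x)\ne0$. The limit $p=\lim_{t\to0}t\cdot x$ exists because $\pi$ is proper. On the orbit of $x$ the section $\sigma$ is a nonzero multiple of $t^{w-k\mu(p)}$ times a homogeneous generator at $t=0$. Hence $w\ge k\mu(p)\ge k\mumin$.

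  Now take a fixed point $p$ with $\mu(p)=\mumin$ and, for large $k$, a homogeneous section $\sigma\in V_k$ with $\sigma(p)\ne0$. The affine variety $U=\{\sigma\ne0\}$ has coordinate ring $R=\bigcup_j\sigma^{-j}V_{jk}$. By the first assertion $R$ has no negative weights. So the fixed locus of $U$ is the spectrum of the domain $R_0$ of elements of weight zero. On this locus $\mu=\mumin$, since $\sigma$ does not vanish. By assumption the locus is finite, and hence $R_0=\C$.

  A finitely generated graded projective module over such a ring is free. Thus $M|_U$ has a homogeneous generator $\theta$, necessarily of weight $\mumin$. The function $\sigma/\theta^k$ has weight zero, so it is a nonzero constant. Hence $\theta$ is a rational section of $M$ whose $k$-th power is regular on $X$. Since $X$ is normal, $\theta\in V_1$. This gives $w_1\le\mumin$, and the first assertion gives equality.
\end{proof}

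\begin{proof}[Proof of Theorem~\ref{thma:theta}]
  Apply Lemma~\ref{lemma:weights} for $k=1$ and for $k\to\infty$, and substitute the values of $\mu_0$ and $w_1$ found in Lemmas~\ref{lemma:max} and~\ref{lemma:min}. We get
  \[
    \mumin=\mumax+\frac\lambda2-\frac\delta8,\qquad\overline\mu=\mumax-\frac\delta{24}.
  \]
  Therefore
  \[
    \delta-4\lambda=8(\mumax-\mumin),\qquad\delta-6\lambda=12(\overline\mu-\mumin),
  \]
  and $\overline\mu\ge\mumin$ by Lemma~\ref{lemma:min}. By~\eqref{eq:ac} the left-hand sides are equal to $4(5c-4a)$ and $24(c-a)+r$.
\end{proof}

As an illustration, let $2\le l<n$ be coprime and consider the curves
\[
  y^l=x^n+\sum u_{ij}x^iy^j,\qquad 0\le i\le n-2,\quad 0\le j\le l-2,\quad li+nj<ln,
\]
where $x$ and $y$ have weights $l/(l+n)$ and $n/(l+n)$. Adding one smooth point $\infty$ gives integral curves of arithmetic genus $r=(l-1)(n-1)/2$. Their compactified Jacobians of degree $r-1$, with the theta divisor and the section $\cO((r-1)\infty)$, form a theta model by~\cite{AIK} and~\cite{Soucaris}. The fixed points are given by monomial modules on the curve $y^l=x^n$, so they are finite in number. The discriminant is monic of degree $2r$ in $u_{00}$, and $(l+n)\lambda$ is the sum of the gaps of the semigroup generated by $l$ and $n$. Thus
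\[
  \delta=\frac{2r\,ln}{l+n},\qquad\lambda=\frac{r(2ln-l-n-1)}{6(l+n)},\qquad\mumax-\mumin=\frac{(l^2-1)(n^2-1)}{24(l+n)}.
\]
The last number is the gap between the vacuum weight and the lowest weight in the minimal model that appears in~\cite{FN}. For $(l,n)=(2,3)$ it is the value $1/5$ found in~\cite{FPYY}.

\begin{thebibliography}{99}

\bibitem{AIK} A.~Altman, A.~Iarrobino, S.~Kleiman, Irreducibility of the compactified Jacobian, in \emph{Real and complex singularities (Oslo, 1976)}, Sijthoff and Noordhoff, 1977, 1--12.

\bibitem{BT} E.~Bedford, B.~A.~Taylor, A new capacity for plurisubharmonic functions, \emph{Acta Math.} 149 (1982), 1--40.

\bibitem{BR} C.~Beem, L.~Rastelli, Vertex operator algebras, Higgs branches, and modular differential equations, \emph{JHEP} 08 (2018), 114.

\bibitem{Demailly} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, Institut Fourier, 2012.

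\bibitem{DM} R.~Donagi, E.~Markman, Cubics, integrable systems, and Calabi--Yau threefolds, \emph{Israel Math. Conf. Proc.} 9 (1996), 199--221.

\bibitem{DW} R.~Donagi, E.~Witten, Supersymmetric Yang--Mills theory and integrable systems, \emph{Nuclear Phys. B} 460 (1996), 299--334.

\bibitem{FN} L.~Fredrickson, A.~Neitzke, From $S^1$-fixed points to $\mathcal W$-algebra representations, arXiv:1709.06142.

\bibitem{FPYY} L.~Fredrickson, D.~Pei, W.~Yan, K.~Ye, Argyres--Douglas theories, chiral algebras and wild Hitchin characters, \emph{JHEP} 01 (2018), 150.

\bibitem{Freed} D.~Freed, Special K\"ahler manifolds, \emph{Comm. Math. Phys.} 203 (1999), 31--52.

\bibitem{GR} H.~Grauert, R.~Remmert, Plurisubharmonische Funktionen in komplexen R\"aumen, \emph{Math. Z.} 65 (1956), 175--194.

\bibitem{HLMPR} D.~Hofman, D.~Li, D.~Meltzer, D.~Poland, F.~Rejon-Barrera, A proof of the conformal collider bounds, \emph{JHEP} 06 (2016), 111.

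\bibitem{HM} D.~Hofman, J.~Maldacena, Conformal collider physics: energy and charge correlations, \emph{JHEP} 05 (2008), 012.

\bibitem{Lu1} Z.~Lu, A note on special K\"ahler manifolds, \emph{Math. Ann.} 313 (1999), 711--713.

\bibitem{Lu2} Z.~Lu, On the Hodge metric of the universal deformation space of Calabi--Yau threefolds, \emph{J. Geom. Anal.} 11 (2001), 103--118.

\bibitem{Martone} M.~Martone, Towards the classification of rank-$r$ $\mathcal N=2$ SCFTs. Part I: twisted partition function and central charge formulae, arXiv:2006.16255.

\bibitem{MB} L.~Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129, 1985.

\bibitem{Mumford} D.~Mumford, On the Kodaira dimension of the Siegel modular variety, \emph{Lecture Notes in Math.} 997 (1983), 348--375.

\bibitem{Sawon} J.~Sawon, On the discriminant locus of a Lagrangian fibration, \emph{Math. Ann.} 341 (2008), 201--221.

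\bibitem{Schmid} W.~Schmid, Variation of Hodge structure: the singularities of the period mapping, \emph{Invent. Math.} 22 (1973), 211--319.

\bibitem{SW} N.~Seiberg, E.~Witten, Electric-magnetic duality, monopole condensation, and confinement in $\mathcal N=2$ supersymmetric Yang--Mills theory, \emph{Nuclear Phys. B} 426 (1994), 19--52.

\bibitem{SXY} P.~Shan, D.~Xie, W.~Yan, Mirror symmetry for circle compactified 4d $\mathcal N=2$ SCFTs, arXiv:2306.15214.

\bibitem{ST} A.~Shapere, Y.~Tachikawa, Central charges of $\mathcal N=2$ superconformal field theories in four dimensions, \emph{JHEP} 09 (2008), 109.

\bibitem{Simpson1} C.~Simpson, Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization, \emph{J. Amer. Math. Soc.} 1 (1988), 867--918.

\bibitem{Simpson2} C.~Simpson, Harmonic bundles on noncompact curves, \emph{J. Amer. Math. Soc.} 3 (1990), 713--770.

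\bibitem{Soucaris} A.~Soucaris, The ampleness of the theta divisor on the compactified Jacobian of a proper and integral curve, \emph{Compositio Math.} 93 (1994), 231--242.

\end{thebibliography}

\end{document}
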